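# ON STRUCTURALLY STABLE FLOWS WITH DENSE ORBITS ON NON-ORIENTABLE 2-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every closed non-orientable 2-manifold of genus at least four carries a smooth vector field, with one singularity and all other orbits dense, whose phase portrait survives *all* $C^2$-small perturbations localized away from the singularity. On the complement of the singularity this vector field is structurally stable in the Whitney $C^2$ topology. Neither the genus nor the order of differentiability can be lowered.

2020 *Mathematics Subject Classification.* Primary 37C20, 37E35; Secondary 37E05, 37E20.

## 1. Introduction

Peixoto [16] proved that, on a closed orientable 2-manifold, the Morse–Smale vector fields are $C^r$-dense and are the only structurally stable ones. Peixoto's conjecture asserts the same for non-orientable 2-manifolds. It holds for $r=1$ by Pugh [17], and in genus at most three by [16], Markley [13] and Gutierrez [7]. The remaining difficulty is to destroy non-trivial recurrence by a $C^r$-small perturbation. The classical tool for this is a twist in a flow box.

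Gutierrez and Pires [9] showed that this tool can fail. They found a flow with a dense orbit, in genus four, and a one-parameter family of twists that does not change its topological type. In [10] they showed that twists do succeed under a contraction hypothesis. On the torus, Carroll [3] gave a flow for which small twists create no closed orbit. Gutierrez [8] gave a flow with non-trivial recurrence on the punctured torus such that no Whitney $C^2$-nearby flow has a closed orbit. In these two orientable examples the recurrence itself can be destroyed.

Peixoto's description of the structurally stable vector fields has also been extended to open 2-manifolds of finite genus. Camacho, Krych, Mañé and Nitecki [2] treated $r=1$. Kotus [11] treated all $r\ge1$ for orientable 2-manifolds with countably many ends. In both cases a globally structurally stable vector field has only trivial recurrence.

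In this paper the one-parameter family of [9] is replaced by a whole $C^2$ neighborhood, the flow box by the complement of one point, and genus four by every genus $\ge4$. As a consequence, the analogue of Peixoto's conjecture for open non-orientable 2-manifolds of finite genus is false for every $r\ge2$. The conjecture for closed 2-manifolds is not decided here: our singularity is flat, and the perturbations have to decay at it.

The proof uses Rauzy induction with flips, as in Nogueira [15], near a self-similar interval exchange. Such a fixed point of renormalization has unstable directions; see Ghazouani [6] for the case without flips. We insert, at a geometric sequence of scales converging to the singularity, copies of one diffeomorphism which cancels these directions. The cancellation is possible because orbits return with both orientations. Hiding infinitely many modifications in a flat singularity is a device used by Gutierrez [8].

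## 2. Statement of the results

Let $S$ be an open 2-manifold. Following [11], a vector field $X$ on $S$ is *globally $C^r$ structurally stable* if every $Y$ close enough to $X$ in the Whitney $C^r$ topology is topologically equivalent to $X$, by a homeomorphism in a preassigned compact-open neighborhood of the identity.

**Theorem A.** *Let $M$ be a closed connected non-orientable 2-manifold of genus at least $4$. There is a $C^\infty$ vector field $X$ on $M$, with exactly one singularity $p$, such that on $S=M\setminus\{p\}$:*

(a) *every orbit of $X$ is dense;*

(b) *for every $\varepsilon>0$ there is a Whitney $C^2$ neighborhood $\mathcal U$ of $X|_S$ such that each $C^2$ vector field $Y\in\mathcal U$ is topologically equivalent to $X|_S$, by a homeomorphism of $M$ that fixes $p$ and is $\varepsilon$-close to the identity.*

A $C^2$-small perturbation supported in a fixed compact subset of $S$ is Whitney small. This gives:

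**Corollary B.** *Let $K\subset S$ be compact, for instance a finite union of flow boxes. Every $C^2$ vector field on $M$ that equals $X$ outside $K$ and is sufficiently $C^2$-close to $X$ is topologically equivalent to $X$. In particular, it has neither closed orbits nor saddle connections.*

**Corollary C.** *Let $M$ be any closed connected 2-manifold, $p\in M$, and $r\ge1$ an integer. Then $M\setminus\{p\}$ carries a globally $C^r$ structurally stable vector field with all orbits dense if and only if $M$ is non-orientable of genus at least $4$ and $r\ge2$.*

*Proof.* Sufficiency is Theorem A. The results quoted above exclude $r=1$ [2] and orientable $M$ [11]. An open non-orientable 2-manifold of genus at most $3$ has no flow with all orbits dense [4]. ∎

## 3. Preliminaries

Composition of maps is often written as juxtaposition.

### 3.1. Exchanges

An *exchange* $g$ on $[0,L]$ consists of two subdivisions
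$$0=t_0<\dots<t_d=L,\qquad 0=b_0<\dots<b_d=L,$$
a permutation $\pi$, and homeomorphisms $g_a:[t_{a-1},t_a]\to[b_{\pi(a)-1},b_{\pi(a)}]$, called *branches*. Its *type* is $\pi$ together with the orientations of the branches. It is $C^k$ if the branches are $C^k$ diffeomorphisms of closed intervals. Two exchanges of one type are *close* if their subdivisions are close and their branches are uniformly close.

The *vertices* of $g$ are $0$, $L$, and the $t_i,b_i$ with $0<i<d$. They are the vertices of a graph $\Gamma$ which has one edge $t\to g_a(t)$ for each $a$ and each endpoint $t$ of the domain of $g_a$. Every vertex has degree two.

A $C^1$ exchange is *balanced* if its vertices can be given weights $\mu(v)>0$ such that
$$\mu(g_a(t))=|g_a'(t)|\,\mu(t)\quad\text{on every edge}.$$
This is the version with flips of the vanishing of the boundary of $\log Dg$ in [14].

Suppose that $\pi(d)\ne d$ and $t_{d-1}\ne b_{d-1}$. The *Rauzy step* replaces $g$ by its first return map to $[0,L']$, where $L'=\max(t_{d-1},b_{d-1})$. The result is an exchange with $d$ branches. Its type depends only on the type of $g$ and on which of $t_{d-1},b_{d-1}$ is larger.

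**Lemma 3.1.** *Being balanced is preserved by Rauzy steps, by linear rescaling, and by right composition with a $C^1$ diffeomorphism equal to the identity near $0$ and $L$.*

*Proof.* If $L'=b_{d-1}$, the vertex $L$ disappears and the vertex $g_d(L')$ appears. Give the latter the weight $|g_d'(L')|\mu(L')$ and apply the chain rule. If $L'=t_{d-1}$, argue with $g^{-1}$. The other two assertions follow by transporting the weights. ∎

### 3.2. The linear model

From now on $d\ge4$ is the genus of $M$. We use the non-orientable Arnoux–Yoccoz pseudo-Anosov homeomorphism of $M$; see [1], [18] and [12, §2.2].

One of its invariant measured foliations is obtained from a Möbius band foliated by transverse segments. The boundary is divided into $2(d-1)$ arcs, which are glued by translations according to the word $a_1a_1\cdots a_{d-1}a_{d-1}$. This foliation is transversely orientable and has a single singularity $p$, with $2(d-1)$ prongs. The other invariant foliation is therefore orientable. We call it *vertical*.

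The two measured foliations give $S=M\setminus\{p\}$ an atlas with coordinate changes
$$(x,y)\mapsto(\pm x+c,\;y+c').$$
Thus $\partial_y$ and $dy$ are globally defined on $S$. We give $M$ a smooth structure compatible with this atlas. A positive or negative power $F$ of the pseudo-Anosov homeomorphism fixes every prong at $p$ and multiplies horizontal lengths by some $s\in(0,1)$. Put $A(x)=sx$.

The invariant foliations of a pseudo-Anosov homeomorphism of a closed orientable surface have no saddle connections, have all infinite half-leaves dense, and are uniquely ergodic [5]. This applies to the lift of $F$ to the orientation cover of $M$, which is connected.

Parametrize a horizontal prong by arc length. Follow an incoming vertical separatrix $\gamma$ backwards from $p$ until it first meets a chosen open initial segment of this prong. Normalize lengths so that this point is $1$. We obtain a transversal segment $I=[0,1]$ with $0=p$.

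The Poincaré map $T$ of $\partial_y$ on $I$ is an exchange with slopes $\pm1$. Its interior vertices are the first intersections with $(0,1)$ of the $d-1$ incoming and the $d-1$ outgoing separatrices. Denote its branch domains by $I_1,\dots,I_d$.

**Lemma 3.2.**

(a) *The graph $\Gamma$ of $T$ is a single cycle, and its vertices are distinct points of $I$.*

(b) *$T$ has no periodic points, and each point of $(0,1)$ has an infinite forward or backward orbit.*

(c) *The map $\widehat T(x,\sigma)=(Tx,\sigma T'(x))$ of $I\times\{\pm1\}$ is ergodic for Lebesgue measure, and its infinite half-orbits are dense.*

(d) *Finitely many Rauzy steps take $T$ to $ATA^{-1}$.*

*Proof.* Each edge of $\Gamma$ follows a sector at $p$ from an incoming separatrix to an adjacent outgoing one, except that two of these passages are interrupted, by $0$ and by $1$. So $\Gamma$ is the cycle of separatrices around $p$ with two vertices inserted. The rest of (a), and (b), express the absence of saddle connections and closed leaves. The map $\widehat T$ is the Poincaré map on the orientation cover, which gives (c).

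Since there are no saddle connections, all Rauzy steps are defined. At each stage $[0,L]$, the interior vertices are the first intersections of the separatrices with $(0,L)$. The point $s=F(1)$ lies on $\gamma$, and the arc of $\gamma$ between $s$ and $p$ misses $(0,s)$. Hence, if $L>s$, the vertex given by $\gamma$ lies in $[s,L)$, and so $L'\ge s$.

All the endpoints $L'$ so obtained lie on the compact arcs of separatrices from $p$ to their first intersections with $(0,s)$. These arcs meet $I$ finitely often, so the process reaches $[0,s]$. The return map to $[0,s]=F(I)$ is $ATA^{-1}$. ∎

### 3.3. Renormalization

Suppose that $g$ has the type of $T$ and follows the same Rauzy steps as in Lemma 3.2(d), with result $\bar g$. We put $\mathcal Rg=A^{-1}\bar gA$. Then $\mathcal RT=T$, and the domain of each $\mathcal R^n$ is open.

On the domain of its $a$-th branch, $\mathcal R^ng=A^{-n}g^qA^n$, where $q=q(n,a)$. The *floor maps of level $n$* are the maps $g^kA^n$, $0\le k<q$, on this domain. Their images are the *floors* of the $a$-th *tower*. The floors of all $d$ towers tile $[0,L]$. Their order, their orientations, and the branch domains of $g$ containing them are the same as for $T$.

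Let $[0,L']$ be the interval of $\mathcal R^ng$, and let $\Phi$ be an increasing homeomorphism supported in a compact subset of $[0,s^nL')$. Then
$$\mathcal R^n(g\Phi)=(\mathcal R^ng)\,A^{-n}\Phi A^n. \tag{1}$$
Indeed, $\Phi$ does not change the outcome of the Rauzy steps involved, and it acts only at the beginning of each return.

For $g$ of the type of $T$, let $\xi_g\in\mathbb R^{2d-1}$ list the displacements of its vertices from those of $T$. The vertex $0$ has displacement zero. If $g$ is $C^2$, let $N_g=g''/g'$. Recall that
$$N_{fg}=(N_f\circ g)\,g'+N_g. \tag{2}$$
For a function $\varphi$ that is $C^1$ on each closed branch domain, put
$$\|\varphi\|_*=\sup|\varphi|+\int|\varphi'|.$$

Finally, orient the cycle $\Gamma$ and put
$$B(g)=\sum\pm\log|g_a'(t)|.$$
The sum runs over the edges, and the sign records whether the edge agrees with the chosen orientation. A $C^1$ exchange of the type of $T$ is balanced if and only if $B(g)=0$.

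## 4. Cancellation by flips

A *field* is a function that is smooth on each closed interval $I_a$. Fields are pulled back as vector fields: $\phi^*w=(w\circ\phi)/\phi'$. A *coboundary* is a field $T^*u-u$, where $u\in C^\infty(I)$ vanishes near $0$. We write $w\sim\tilde w$ when $w-\tilde w$ is a coboundary, and use the same notation for vector-valued fields.

For small $\xi$, let $T_\xi$ be the exchange of the type of $T$ with affine branches and displacement vector $\xi$. Define
$$\beta(\xi)=B(T_\xi),\qquad w_\xi=\frac1{T'}\,\frac{d}{d\tau}\Big|_{\tau=0}T_{\tau\xi},\qquad \mathcal E=\{w_\xi: D\beta(0)\xi=0\}.$$
Thus $\mathcal E$ is a finite-dimensional space of piecewise affine fields.

**Lemma 4.1.** *For each $w\in\mathcal E$ there is a field $f\sim w$ that vanishes near $t_0,\dots,t_d$.*

*Proof.* Let $w=w_\xi$, and consider an edge $t\to b$ belonging to the branch $T_a$. Differentiating $T_{\tau\xi}(t+\tau\xi_t)=b+\tau\xi_b$ gives $w(t)=T_a'\xi_b-\xi_t$.

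The constant $w'|_{I_a}$ is the derivative in $\tau$ of the logarithm of the absolute slope of that branch. Since $D\beta(0)\xi=0$, there are numbers $c_v$, with $c_0=0$, such that $c_b-c_t=w'|_{I_a}$ on every edge.

Choose $u\in C^\infty(I)$ equal to $\xi_v+c_v(x-v)$ near each vertex $v$. Then $u$ vanishes near $0$, and $T^*u-u=w$ near both ends of every $I_a$. ∎

A family of vectors *positively spans* $\mathbb R^\ell$ if every vector is a linear combination of them with nonnegative coefficients. This is an open condition, and the coefficients can then be taken strictly positive. The next lemma is in the spirit of Gromov's one-dimensional convex integration.

**Lemma 4.2.** *Let $U$ be a compact interval and let $v_1,\dots,v_\nu:U\to\mathbb R^\ell$ be smooth. Assume that, for each $y\in U^\nu$ and each $k$, the vectors $v_j(y_j)$, $j\ne k$, positively span $\mathbb R^\ell$. Let $f:U\to\mathbb R^\ell$ be smooth and zero near $\partial U$. Then there are smooth diffeomorphisms $h_j$ of $U$, equal to the identity near $\partial U$, such that*
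$$\sum_j\,(h_j^*v_j-v_j)=-f.$$

*Proof.* We may assume that $U=[0,1]$. Put
$$\psi=\sum_jv_j-f,\qquad \mathbf 1=(1,\dots,1),\qquad \Lambda_y(a)=\sum_ja_jv_j(y_j).$$
Each $\Lambda_y$ is onto, and has a right inverse $\Lambda_y^+$ depending smoothly on $y$. There are smooth $\mathbb R^\nu$-valued functions as follows:

- $\kappa(y)$, with positive entries and $\Lambda_y\kappa=0$;
- $\kappa^k(y)$, with $k$-th entry $-1$, all other entries positive, and $\Lambda_y\kappa^k=0$;
- $a^1(x,y)$, with positive entries, $\Lambda_ya^1=\psi(x)$, and $a^1(x,x\mathbf 1)=\mathbf 1$ for $x$ near $0$ and $1$.

Indeed, solutions exist at each point by hypothesis. They extend locally by means of $\Lambda_y^+$. They can be glued by a partition of unity because the conditions are convex. For $a^1$, near $(0,\mathbf 0)$ and $(1,\mathbf 1)$, use the local solution $\mathbf 1+\Lambda_y^+(\psi(x)-\Lambda_y\mathbf 1)$.

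Put $a^0=a^1+\chi(x)\kappa(y)$, where $\chi\ge0$ is smooth and vanishes near $0$ and $1$. Taking $\chi$ large outside a small enough neighborhood of these points, we obtain
$$\int_0^1\max_{j,y}\frac1{a_j^0(x,y)}\,dx<1. \tag{3}$$

Choose smooth functions $\omega_1,\dots,\omega_\nu\ge0$ of integral one, with disjoint compact supports in $(0,1)$. For $c\in[0,1]^\nu$ put
$$a(x,y;c)=a^0+\sum_k\Big(a_k^0-\frac1{1/a_k^0+c_k\omega_k(x)}\Big)\kappa^k.$$
The coefficients in this sum are nonnegative, and at each $x$ at most one of them is nonzero. Hence
$$\Lambda_ya=\psi(x),\qquad \frac1{a_j}=c_j\omega_j+r_j\quad\text{with}\quad 0<r_j\le\frac1{a_j^0}.$$

Extend $a$ to all $y\in\mathbb R^\nu$ by projecting $y$ onto the cube. The extension is Lipschitz in $y$. Solve
$$y_j'=\frac1{a_j(x,y;c)},\qquad y(0)=\mathbf 0.$$
Then $y_j(1)=c_j+R_j(c)$, where $R_j$ is continuous and $0<R_j<1$ by (3). By Brouwer's theorem the map $c\mapsto\mathbf 1-R(c)$ has a fixed point. For this $c$ we have $y(1)=\mathbf 1$.

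Each $y_j$ is increasing, so this solution stays in the cube and is smooth. Near $0$ and near $1$ the curve $x\mathbf 1$ solves the same equation. By uniqueness, $y(x)=x\mathbf 1$ there. The maps $h_j=y_j$ satisfy $\sum_jv_j(h_j)/h_j'=\psi$, as required. ∎

**Proposition 4.3.** *There is a smooth diffeomorphism $H$ of $I$, equal to the identity near $t_0,\dots,t_d$, such that $H^*w$ is a coboundary for every $w\in\mathcal E$.*

*Proof.* Let $\mathbf w$ be an $\mathbb R^\ell$-valued field whose components form a basis of $\mathcal E$. Choose points $z_1,\dots,z_\ell$, interior to branch domains, such that the vectors $\mathbf w(z_l)$ form a basis of $\mathbb R^\ell$. Choose disjoint open intervals $O_l\ni z_l$, whose closures miss the $t_i$, so small that:

$(*)$ for all $x_l,x_l'\in O_l$, the $2\ell$ vectors $\mathbf w(x_l),\,-\mathbf w(x_l')$ positively span $\mathbb R^\ell$.

A diffeomorphism $G$ compactly supported in $\bigcup O_l$ preserves each $O_l$, and $G^*\mathbf w(x)$ is a positive multiple of $\mathbf w(Gx)$. So $G^*\mathbf w$ also satisfies $(*)$, however far $G$ is from the identity.

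By Lemma 4.1, $\mathbf w\sim\mathbf f$ for a smooth $\mathbf f$ vanishing near the $t_i$. Let $x\in\operatorname{supp}\mathbf f$. By Lemma 3.2(b) and (c), there are $4\ell$ distinct integers $k_j$, all positive or all negative, with the following property. For each $l$ and each $\sigma=\pm1$, two of them satisfy
$$T^{k_j}x\in O_l,\qquad (T^{k_j})'(x)=\sigma.$$
Take a compact interval $U$, with $x$ in its interior, on which these conditions persist. Take it so small that the iterates $T^k$, for $k$ from $0$ to the farthest $k_j$, map $U$ isometrically onto pairwise disjoint subintervals of $(0,1)$. By telescoping, every field supported in the interior of $U$ is equivalent under $\sim$ to its push-forward by $T^{k_j}$.

Using a partition of unity, write $\mathbf f=\mathbf f_1+\dots+\mathbf f_{i_0}$, with $\mathbf f_i$ supported in the interior of such an interval $U_i$. Starting from $\mathbf w_0=\mathbf w$, we construct diffeomorphisms $H_i$, compactly supported in $\bigcup O_l$, such that
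$$\mathbf w_i:=H_i^*\mathbf w_{i-1}\sim\mathbf w_{i-1}-\mathbf f_i.$$

Let $k_j$ be the integers attached to $U_i$. Since $\mathbf w_{i-1}$ satisfies $(*)$ and each pair $(l,\sigma)$ occurs twice, the functions $v_j=(T^{k_j})^*\mathbf w_{i-1}$ on $U_i$ satisfy the hypothesis of Lemma 4.2. Apply that lemma with $f=\mathbf f_i$. Let $H_i=T^{k_j}h_jT^{-k_j}$ on $T^{k_j}U_i$, and let $H_i$ be the identity elsewhere. Then
$$H_i^*\mathbf w_{i-1}-\mathbf w_{i-1}=\sum_j(T^{k_j})_*(h_j^*v_j-v_j)\sim-\mathbf f_i.$$
Finally, $H=H_1\cdots H_{i_0}$ satisfies $H^*\mathbf w\sim\mathbf w-\mathbf f\sim0$. ∎

Fix such an $H$, and put
$$\widetilde H=THT^{-1},\qquad P=H\widetilde H^{-1}.$$
These are smooth diffeomorphisms compactly supported in $(0,1)$. We extend them by the identity. Fix a compact interval $J\subset(0,1)$ whose interior contains the supports of $H$ and $\widetilde H$.

Fix also an integer $m$ so large that $s^m<\min J$ and that, for every $w\in\mathcal E$,
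$$H^*w=T^*u-u\quad\text{for some $u$ vanishing on }[0,s^m]. \tag{4}$$
This is possible because $\mathcal E$ has finite dimension. Since $TP=\widetilde HT\widetilde H^{-1}$ and $\widetilde H$ is the identity on $[0,s^m]$, we have $\mathcal R^m(TP)=T$.

**Lemma 4.4.** *There is $C$ such that, for small $\xi$, the exchange $G=\mathcal R^m(T_\xi P)$ satisfies*
$$|\xi_G|+\|N_G\|_*\le C\big(|\beta(\xi)|+|\xi|^2\big).$$

*Proof.* Extend the branches of $T_\xi$ affinely. Each branch $G_a(\xi,x)=A^{-m}(T_\xi P)^qA^m(x)$ is then smooth in $(\xi,x)$ near $\{0\}\times I_a$. The vertices of $G$ are smooth in $\xi$.

Let $D\beta(0)\xi=0$. On $I_a$ we have $P(TP)^kA^m=HT^kA^m$. So the chain rule and (4) give
$$\frac1{T_a'}\,\frac d{d\tau}\Big|_{\tau=0}G_a(\tau\xi,\cdot)=\sum_{k=0}^{q-1}(HT^kA^m)^*w_\xi=(T^qA^m)^*u-(A^m)^*u=0.$$
It follows that the velocities of the vertices of $G$ satisfy $\dot b=T_a'\,\dot t$ on each edge $t\to b$. As $\Gamma$ is connected and $0$ does not move, all these velocities vanish.

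Thus $\xi_G$, $\partial_x^2G_a$ and $\partial_x^3G_a$ vanish at $\xi=0$ for $x\in I_a$, and their differentials in $\xi$ vanish there on $\ker D\beta(0)$. The domain of $G_a$ lies within $O(|\xi|)$ of $I_a$. By Taylor's formula, all three quantities are $O(|D\beta(0)\xi|+|\xi|^2)$. Finally, $D\beta(0)\xi=\beta(\xi)+O(|\xi|^2)$. ∎

## 5. A trapping region for renormalization

Renormalization need not contract the nonlinearity of a map that is only $C^2$. We therefore split the nonlinearity into a part that never grows and a part that is contracted.

**Definition 5.1.** A balanced $C^2$ exchange $g$ of the type of $T$ has *size $(\rho,\delta)$* if $N_g=N^0+N^1$, where $N^1$ is $C^1$ on each closed branch domain and
$$\|N^0\|_{L^1}\le\rho,\qquad |\xi_g|+\|N^1\|_*\le\delta.$$

**Lemma 5.2.** *There are numbers $\theta_n\to0$ and $C_n,\delta_n>0$ with the following property. Let $g$ have size $(\rho,\delta)$, let $Q$ be a $C^2$ diffeomorphism supported in $J$, and assume that*
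$$\rho':=\rho+\|N_Q\|_{L^1}\le\delta\le\delta_n.$$
*Then $f=(\mathcal R^ng)Q$ is defined and balanced, and $N_f=N_f^0+N_f^1$ with*
$$\|N_f^0\|_{L^1}\le\rho',\qquad \|N_f^1\|_*\le\theta_n\delta+C_n\delta^2,\qquad |\xi_f|\le C_n\delta.$$
*The floor maps of level $n$ of $g$ are $2s^n$-Lipschitz.*

*Proof.* Constants in $O_n(\cdot)$ may depend on $n$. Since $\|N_g\|_{L^1}=O(\delta)$, the exchange $g$ is $O(\delta)$-close to $T$ in $C^1$. Likewise $Q$ is $O(\delta)$-close to the identity in $C^1$. So, for small $\delta_n$, the exchange $f$ is defined, $|\xi_f|=O_n(\delta)$, and the last assertion holds. By Lemma 3.1, $f$ is balanced.

On a branch domain of $f$ put $\phi_k=g^kA^nQ$, $0\le k<q$. Let $\epsilon_k=\pm1$ be its orientation. Then
$$\phi_k'=\epsilon_ks^n+O_n(\delta),\qquad \|\phi_k''\|_{L^1}=O_n(\delta).$$
By (2), $N_f$ is the sum of
$$N_f^0=N_Q+\sum_k(N^0\circ\phi_k)\phi_k'\qquad\text{and}\qquad N_f^1=\sum_k(N^1\circ\phi_k)\phi_k'.$$
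The floors of all towers have disjoint interiors. A change of variables therefore gives
$$\|N_f^0\|_{L^1}\le\rho',\qquad \int|(N_f^1)'|\le2s^n\delta+O_n(\delta^2).$$

List the floors of each tower from left to right. Let $D_n$ be the maximum of $|\sum\epsilon_k|$ over all blocks of consecutive floors in these $d$ lists. This number is the same for $g$ as for $T$. Summation by parts in each branch domain of $g$ gives
$$\sup|N_f^1|\le d\,s^nD_n\,\delta+O_n(\delta^2).$$
We can therefore take $\theta_n=2s^n+d\,s^nD_n$, provided that $s^nD_n\to0$.

To prove this, fix $a$ and let $\chi_n$ be the indicator function of $\bigcup_{0\le k<q}\widehat T^k(A^nI_a\times\{1\})$. We have $\|\chi_n\circ\widehat T-\chi_n\|_{L^1}\le2s^n$. So every weak-$*$ limit of $(\chi_n)$ in $L^\infty$ is invariant, and is constant by Lemma 3.2(c). Therefore
$$\int_E\big(\chi_n(x,1)-\chi_n(x,-1)\big)\,dx\to0$$
for every interval $E$. The convergence is uniform in $E$ because the integrands are bounded by one. When $E$ is the convex hull of a block, the integral equals $s^n|I_a|\sum\epsilon_k$. ∎

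**Lemma 5.3.** *There are $C_0\ge1$ and $\Delta_0>0$ with the following property. Let $f$ be a balanced $C^2$ exchange of the type of $T$, with $N_f=N^0+N^1$ and*
$$\Delta:=\|N^0\|_{L^1}+\|N^1\|_*+|\xi_f|^2\le\Delta_0.$$
*Then $\mathcal R^m(fP)$ is defined and has size $(\|N^0\|_{L^1},\,C_0\Delta)$. The floor maps of level $m$ of $fP$ are $C_0$-Lipschitz.*

*Proof.* All constants here depend only on $T$, $P$ and $m$. For small $\Delta_0$, the exchange $f$ is $C^1$-close to $T$. So $G=\mathcal R^m(fP)$ is defined and balanced, and the last assertion holds.

Write $\|\phi\|_{2,1}=\|\phi\|_{C^1}+\int|\phi''|$. Let $\tilde f=T_{\xi_f}$ be the affine exchange with the same vertices as $f$. On each branch, $\|f-\tilde f\|_{2,1}=O(\Delta)$. Since $B(f)=0$, it follows that $\beta(\xi_f)=O(\Delta)$. By Lemma 4.4, $\widetilde G=\mathcal R^m(\tilde fP)$ satisfies
$$|\xi_{\widetilde G}|+\|N_{\widetilde G}\|_*=O(\Delta). \tag{5}$$

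The vertices of $G$ and $\widetilde G$ are obtained from the same points by applying a bounded number of branches, or inverse branches, of $fP$ and $\tilde fP$ respectively, and rescaling. So they differ by $O(\Delta)$, and $|\xi_G|=O(\Delta)$.

Fix a tower of $fP$, of height $q$. Let $\phi_0$ be the increasing affine map of $[0,1]$ onto its first floor. Put
$$\phi_k=(fP)^k\phi_0,\qquad z_k=P\phi_k.$$
Define $\tilde\phi_k$ in the same way from $\tilde f$. All these maps are injective and bounded in $\|\cdot\|_{2,1}$, and $\|\phi_0-\tilde\phi_0\|_{2,1}=O(\Delta)$. Moreover,
$$\phi_{k+1}-\tilde\phi_{k+1}=(f-\tilde f)\circ z_k+\big(\tilde fP\phi_k-\tilde fP\tilde\phi_k\big).$$
The first term is $O(\Delta)$ in $\|\cdot\|_{2,1}$, by a change of variables. For the second, left composition with a map of bounded $C^3$ norm is Lipschitz on bounded sets for this norm. By induction,
$$\|\phi_k-\tilde\phi_k\|_{2,1}=O(\Delta),\qquad 0\le k\le q. \tag{6}$$

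By (2), and because $N_{\tilde f}=0$,
$$N_{\phi_q}=\sum_{k<q}(N^0\circ z_k)z_k'+\Big[\sum_{k<q}(N^1\circ z_k)z_k'+\sum_{k<q}\big(\log P'\circ\phi_k-\log P'\circ\tilde\phi_k\big)'+N_{\tilde\phi_q}\Big].$$
The three terms in the bracket are $O(\Delta)$ in $\|\cdot\|_*$, by the definition of $\Delta$, by (6), and by (5), respectively. The images of the $z_k$, over all towers, have disjoint interiors. So the $L^1$ norms of the first sums, over all towers, add up to at most $\|N^0\|_{L^1}$.

The corresponding branch of $G$ is $A^{-m}\phi_q\phi_0^{-1}A^m$. Its nonlinearity is obtained from $N_{\phi_q}$ by an affine change of variable as in (2). This preserves $L^1$ norms and changes $\|\cdot\|_*$ by a bounded factor. ∎

Given $n\ge1$, put $n_j=n+j(n+m)$ and $J_j=A^{n_j}J$ for $j\ge0$. These intervals are disjoint and converge to $0$. For diffeomorphisms $Q_0,Q_1,\dots$ supported in $J$, define a homeomorphism $\Pi(Q_0,Q_1,\dots)$ by
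$$\Pi=A^{n_j}Q_jPA^{-n_j}\ \text{ on }J_j,\qquad \Pi=\mathrm{id}\ \text{ elsewhere}.$$

**Proposition 5.4.** *There are $n\ge1$ and $\eta>0$ with the following property. Let $g$ be a balanced $C^2$ exchange of the type of $T$ on $[0,L]$. Let the $Q_j$ be $C^2$ diffeomorphisms supported in $J$, and assume that*
$$|\xi_g|+\|N_g\|_{L^1}+\sum_j\|N_{Q_j}\|_{L^1}\le\eta. \tag{7}$$
*Then an increasing homeomorphism $h:[0,1]\to[0,L]$ conjugates $T$ to $g\,\Pi(Q_0,Q_1,\dots)$, branch by branch. As the left side of (7) tends to zero, $h$ converges uniformly to the conjugacy obtained for $g=T$ and $Q_j=\mathrm{id}$.*

*Proof.* Take $n$ so large that $3C_0\theta_n\le1$; one more lower bound on $n$ is imposed below. Put $\delta=3C_0\eta$. Choose $\eta$ so small that
$$\delta\le\delta_n,\qquad 3\eta\le\Delta_0,\qquad (C_n+C_n^2)\delta^2\le\eta,$$
and that all the exchanges below act on intervals of length between $\max J$ and $2$. Define
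$$g_0=g,\qquad f_j=(\mathcal R^ng_j)Q_j,\qquad g_{j+1}=\mathcal R^m(f_jP),$$
$$\rho_j=\|N_g\|_{L^1}+\sum_{i<j}\|N_{Q_i}\|_{L^1}\le\eta.$$

We claim that $g_j$ is defined and has size $(\rho_j,\delta)$. For $j=0$, take $N^1=0$. If the claim holds for $j$, Lemma 5.2 shows that $f_j$ satisfies the hypothesis of Lemma 5.3 with $\|N^0\|_{L^1}\le\rho_{j+1}$ and
$$\Delta\le\eta+\theta_n\delta+(C_n+C_n^2)\delta^2\le3\eta.$$
So $g_{j+1}$ has size $(\rho_{j+1},3C_0\eta)$, which proves the claim.

Put $\Pi_j=\Pi(Q_j,Q_{j+1},\dots)$. Then $A^{-n}\Pi_jA^n=Q_jP\,A^m\Pi_{j+1}A^{-m}$. Applying (1) twice gives
$$\mathcal R^{n+m}(g_j\Pi_j)=g_{j+1}\Pi_{j+1}.$$
Hence $g\Pi_0$ follows the same Rauzy steps as $T$ forever.

A floor map of level $n+m$ of $g_j\Pi_j$ is composed of a floor map of level $n$ of $g_j$, a floor map of level $m$ of $f_jP$, and at most one copy of each of $Q_j$, $P$ and $\Pi_{j+1}$. The first is $2s^n$-Lipschitz. The others have Lipschitz constants bounded independently of $n$ and $j$. We take $n$ so large that all these compositions are $\frac12$-Lipschitz. The floors of level $j(n+m)$ of $g\Pi_0$ then have length at most $2^{1-j}$.

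Thus the floors of $T$ and those of $g\Pi_0$ form two nested sequences of partitions, ordered in the same way, with mesh tending to zero. There is a unique increasing homeomorphism $h$ taking each floor to the corresponding one.

Both exchanges send each floor, other than the last of its tower, to the next. An interior point $x$ of $I_a$ lies in a last floor at only finitely many levels, since $Tx\ne0$. So $h(Tx)=g\Pi_0(hx)$, and this extends by continuity to the closed branches.

The floors of each fixed level depend continuously on the exchange. Together with the uniform bound on the mesh, this gives the last assertion. ∎

## 6. Proof of Theorem A

Fix $n$ and $\eta$ as in Proposition 5.4.

### 6.1. The vector field

For small $c>0$, the boxes $V_j=J_j\times[0,cs^{n_j}]$ above $I$ are embedded and disjoint. Each meets a slight prolongation of $I$ only along its bottom side. They converge to $p$, so they form a locally finite family in $S$.

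Join the identity to $P$ by a smooth isotopy that is compactly supported in the interior of $J$ and stationary near both ends. Its rescaled copies define a smooth horizontal vector field $\zeta\,\partial_x$ on $S$, supported in the interiors of the boxes, such that the holonomy of
$$Z_0=\partial_y+\zeta\,\partial_x$$
across $V_j$ is $A^{n_j}PA^{-n_j}$.

Let $(\chi_i)$ be a locally finite smooth partition of unity on $S$ with compact supports. Choose $c_i>0$ so that $\|c_i\chi_iZ_0\|_{C^i(M)}\le2^{-i}$. Then
$$X=\sum_ic_i\chi_iZ_0$$
is a $C^\infty$ vector field on $M$. It vanishes only at $p$, and it is a positive multiple of $Z_0$ on $S$.

Let $Y$ be Whitney $C^2$-close to $X|_S$. Then $Y$ has the same oriented orbits as
$$Z=\frac{Y}{dy(Y)}=Z_0+e\,\partial_x.$$
By shrinking the neighborhood of $X|_S$, we can make the horizontal field $e\,\partial_x$ as small as we wish in the Whitney $C^2$ topology. In particular, we may assume that its $2$-jet in the flat charts is uniformly small and tends to zero at $p$.

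### 6.2. The Poincaré map

**Lemma 6.1.** *The Poincaré map of $Z^\flat=\partial_y+e\,\partial_x$ on a suitable segment $[0,L]$ of the horizontal prong is a balanced $C^2$ exchange $g$ of the type of $T$. The quantity $|\xi_g|+\|N_g\|_{L^1}$ is arbitrarily small if $e$ is small enough. The return times, and the travel times between the vertices and $p$, are the same as for $\partial_y$.*

*Proof.* A neighborhood of $p$ is the union of $2(d-1)$ flat rectangles, of the form $[-c',c']\times[0,c']$ or $[-c',c']\times[-c',0]$. Each has $p$ at its origin, and they are glued isometrically along the horizontal prongs.

On each of these closed rectangles, $e$ extends to a $C^2$-small function. Hence the equation $dx/dy=e(x,y)$ has exactly one solution through the origin. Its holonomy from the side $y=0$ to the opposite side is $C^2$-close to the identity. So the separatrices persist. The passage through each sector at $p$ is the composition of two such holonomies, each restricted to one side of a separatrix. It is therefore $C^2$ up to the separatrices and $C^2$-close to an isometry.

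Let $L$ be the point near $1$ where the continuation of $\gamma$ meets the horizontal prong. Away from $p$ we use the usual dependence of solutions on the equation. It follows that the decomposition of $M$ into the $d$ flow rectangles over the $I_a$ persists, with the same gluing pattern. It also follows that $g$ is $C^2$-close to $T$. The times do not change, because $dy(Z^\flat)=1$, the form $dy$ is closed, and the transversal is horizontal.

Put $\mu(0)=1$. For any other vertex $v$, let $\mu(v)$ be the absolute derivative of the holonomy along the separatrix of $v$, from the origin of its rectangle to $v$. Since the rectangles are glued by isometries, the chain rule shows that these weights balance $g$. ∎

The fields $Z$ and $Z^\flat$ differ only on a compact subset of the interior of each $V_j$. If $e$ is small on $V_j$, the orbits meeting this subset enter $V_j$ through a compact subset of the interior of $J_j$. So the holonomy of $Z$ across $V_j$ is that of $Z^\flat$ preceded by a $C^2$ diffeomorphism supported in $J_j$. Write this diffeomorphism as $A^{n_j}Q_jPA^{-n_j}$. The Poincaré map of $Z$ on $[0,L]$ is then
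$$g\,\Pi(Q_0,Q_1,\dots).$$

For each $j$, the map $Q_j$ tends to the identity in $C^2$ as $e$ tends to zero in $C^2(V_j)$. The family $(V_j)$ is locally finite. Hence, for any $\eta'\in(0,\eta]$, a single Whitney neighborhood of $X|_S$ ensures that
$$|\xi_g|+\|N_g\|_{L^1}\le\eta'/2,\qquad \|N_{Q_j}\|_{L^1}\le2^{-j-2}\eta'\quad\text{for all }j\ge0.$$
Proposition 5.4 now gives a conjugacy $h_Y$ from $T$ to the Poincaré map of $Z$.

### 6.3. The equivalence

Let $\tau_a$ be the return time over $I_a$. On the closed flat rectangle $I_a\times[0,\tau_a]$, let $\Psi_Y(x,t)$ be the point reached from $h_Y(x)$ by following $Z$ for time $t$. The two boundary orbits are continued through $p$ along the sides of the rectangle. This map is continuous also at $x=0$, because the boxes $V_j$ shrink to $p$.

The rectangles are glued horizontally by the Poincaré map, and vertically according to the travel times along the separatrices. The map $\Psi_Y$ respects the first gluing because $h_Y$ is a conjugacy, and the second by Lemma 6.1. So $\Psi_Y$ is a homeomorphism of $M$. It fixes $p$ and takes the oriented orbits of $\partial_y$ to those of $Y$.

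Every orbit of $\partial_y$ in $S$ is dense, since it contains an infinite half-leaf. Taking $Y=X$ proves (a).

In general, $\Psi_Y\Psi_X^{-1}$ is a topological equivalence from $X$ to $Y$. As the neighborhood shrinks, $h_Y$ tends uniformly to $h_X$, by Proposition 5.4. Then $\Psi_Y$ tends uniformly to $\Psi_X$. Indeed, continuous dependence of solutions applies outside the boxes and in any finite number of them, while the remaining boxes displace orbits by at most their widths, which tend to zero. This proves (b). ∎

## References

[1] P. Arnoux and J.-C. Yoccoz, *Construction de difféomorphismes pseudo-Anosov*, C. R. Acad. Sci. Paris Sér. I Math. **292** (1981), 75–78.

[2] C. Camacho, M. Krych, R. Mañé and Z. Nitecki, *An extension of Peixoto's structural stability theorem to open surfaces with finite genus*, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983.

[3] C. R. Carroll, *Rokhlin towers and $C^r$ closing for flows on $T^2$*, Ergodic Theory Dynam. Systems **12** (1992), 683–706.

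[4] J. G. Espín Buendía, D. Peralta-Salas and G. Soler López, *Existence of minimal flows on nonorientable surfaces*, Discrete Contin. Dyn. Syst. **37** (2017); arXiv:1608.08788.

[5] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque **66–67** (1979).

[6] S. Ghazouani, *Local rigidity for periodic generalised interval exchange transformations*, Invent. Math. **226** (2021); arXiv:1907.05646.

[7] C. Gutierrez, *Structural stability for flows on the torus with a cross-cap*, Trans. Amer. Math. Soc. **241** (1978), 311–320.

[8] C. Gutierrez, *A counter-example to a $C^2$ closing lemma*, Ergodic Theory Dynam. Systems **7** (1987), 509–530.

[9] C. Gutierrez and B. Pires, *On Peixoto's conjecture for flows on non-orientable 2-manifolds*, Proc. Amer. Math. Soc. **133** (2005), 1063–1074.

[10] C. Gutierrez and B. Pires, *On $C^r$-closing for flows on orientable and non-orientable 2-manifolds*, Bull. Braz. Math. Soc. **40** (2009); arXiv:math/0612335.

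[11] J. Kotus, *Global $C^r$ structural stability of vector fields on open surfaces with finite genus*, Proc. Amer. Math. Soc. **108** (1990), 1039–1046.

[12] L. Liechti and B. Strenner, *The Arnoux–Yoccoz mapping classes via Penner's construction*, Bull. Soc. Math. France **148** (2020); arXiv:1805.01248.

[13] N. G. Markley, *The Poincaré–Bendixson theorem for the Klein bottle*, Trans. Amer. Math. Soc. **135** (1969), 159–165.

[14] S. Marmi, P. Moussa and J.-C. Yoccoz, *Linearization of generalized interval exchange maps*, Ann. of Math. **176** (2012), 1583–1646.

[15] A. Nogueira, *Almost all interval exchange transformations with flips are nonergodic*, Ergodic Theory Dynam. Systems **9** (1989), 515–525.

[16] M. M. Peixoto, *Structural stability on two-dimensional manifolds*, Topology **1** (1962), 101–120.

[17] C. C. Pugh, *An improved closing lemma and a general density theorem*, Amer. J. Math. **89** (1967), 1010–1021.

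[18] B. Strenner, *Lifts of pseudo-Anosov homeomorphisms of nonorientable surfaces have vanishing SAF invariant*, Math. Res. Lett. **25** (2018).
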